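\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Hgev}{\mathcal H_{2g+2,q}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\USp}{\operatorname{USp}}

\begin{document}

\title[Counting zeros of hyperelliptic zeta functions]
{A short proof of the central limit theorem for zeros of zeta functions
of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faifman and Rudnick proved that for a random hyperelliptic curve of large
genus $g$ over a fixed finite field, the number of zeros of the zeta
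function with angles in a symmetric interval $\I$ has Gaussian
fluctuations, with variance asymptotic to $\frac2{\pi^2}\log(2g|\I|)$.
The interval may be fixed, or may shrink at any rate for which
$g|\I|\to\infty$. We give a short proof of the whole theorem. An exact
identity removes the square-free condition, and monotonicity of the
counting function allows us to cut off its Fourier series sharply.
No character sum estimates, Beurling--Selberg polynomials or approximate
formulas for $L$-functions are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime power, and let $\mathcal H_{d,q}$ be the set of
monic square-free polynomials of degree $d$ in $\FF_q[x]$. Each
$Q\in\Hgev$ determines a smooth projective curve $C$ of genus $g$, with
affine model $y^2=Q(x)$. By Weil's theorem \cite{Weil}, its zeta function
factors as
\begin{equation}\label{zeta}
\exp\sum_{n\ge1}\#C(\FF_{q^n})\frac{u^n}{n}
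=\frac{\prod_{j=1}^{2g}\bigl(1-\sqrt q\,e(\theta_j)u\bigr)}{(1-u)(1-qu)},
\qquad e(\theta)=e^{2\pi i\theta},
\end{equation}
with angles $\theta_j\in\R/\Z$. For $\I=[-\beta/2,\beta/2]$, where
$0<\beta<1$, put
$$N_\I(Q)=\#\{j:\theta_j\in\I\}.$$
The problem is to describe $N_\I$ when $Q$ is chosen uniformly from
$\Hgev$.

The prototype is Selberg's theorem \cite{Selberg} that the remainder in
the counting function for the zeros of the Riemann zeta function is
asymptotically Gaussian. For curves, if one first lets $q\to\infty$, the
equidistribution theorem of Katz and Sarnak \cite{KS} leads to the same
question for eigenvalues of a random matrix in $\USp(2g)$, where the
answer is again Gaussian (see for instance \cite{Soshnikov}).

Faifman and Rudnick \cite[Theorem 9.1]{FR} settled the case of fixed $q$.
Suppose that $g\to\infty$, and that either $\beta$ is fixed or
$\beta\to0$ with $g\beta\to\infty$. They showed that the mean square of
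$N_\I-2g\beta$ is asymptotic to $\frac2{\pi^2}\log(g\beta)$, and that for
all $a<b$,
\begin{equation}\label{CLT}
\Prob_{\Hgev}\Biggl(a<\frac{N_\I-2g\beta}
{\sqrt{\frac2{\pi^2}\log(g\beta)}}<b\Biggr)
\longrightarrow\frac1{\sqrt{2\pi}}\int_a^be^{-t^2/2}\,dt .
\end{equation}

Two methods of proof are known to us. One is Selberg's approximate
formula, adapted to function fields by Faifman \cite{Faifman} and used for
joint distributions by \c{C}i\c{c}ek, Darbar and Lumley \cite{CDL}. The
shorter one is that of \cite{FR}, credited there to Hughes, Ng and
Soundararajan. It traps $N_\I$ between two sums of Beurling--Selberg
polynomials, converts these to sums over primes, and computes their
moments by pairing off primes. The unpaired terms are bounded by a sieve
and the Riemann Hypothesis for auxiliary Dirichlet $L$-functions. The
theorem has since been extended to other families of covers
\cite{Xiong1,Xiong2,BDFLS}.

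In this paper we give a simpler proof of the variance asymptotic and of
\eqref{CLT}, in the full range; see Theorem~\ref{main}. We keep Selberg's
plan of approximating by a short sum over primes, and make two changes.

First, the angles can be attached to any monic polynomial of even degree
through its square-free part. The law of a function of the angles on
$\Hgev$ is then \emph{exactly} a signed combination of its laws on all
monic polynomials of degrees $2g+2$ and $2g$. On those spaces the residue
symbols at a few primes are exactly independent, by the Chinese remainder
theorem. Thus there are no off-diagonal terms to bound, and comparison with
independent variables makes it unnecessary to count pairings.

Second, we approximate the counting function by a partial sum of its own
Fourier series. The error, averaged against any nonnegative weight on the
family, has no low frequencies and cannot decrease quickly. Such a
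function is uniformly small, and a suitable choice of weight bounds the
mean square of the error. This takes the place of the two extremal
polynomials and of the comparison between them.

The tools themselves are classical. Lemma~\ref{lem:transfer} is the usual
count of square-free polynomials with a test function inserted; a related
identity for characters is \cite[Lemma 2.2]{Florea}. Independence of the
values of a random polynomial was exploited by Kurlberg and Rudnick
\cite{KR}, and for Artin--Schreier curves in \cite{Entin,BDFLS}.
Lemma~\ref{lem:ET} is a special case of the Erd\H os--Tur\'an inequality
\cite{ET} in the form due to Ganelius \cite{Ganelius}, and we prove it by
the familiar smoothing argument of Esseen \cite{Esseen}.
Lemma~\ref{lem:trig} is the counterpart of \cite[Proposition 4.1]{FR}.
The comparison of moments follows Billingsley's proof of the Erd\H os--Kac
theorem \cite{Billingsley}. All these steps are proved below. Beyond
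elementary algebra and analysis, we assume only \eqref{zeta} and the fact
that convergence of all moments to those of a Gaussian implies
convergence in distribution.

\section{Background on primes and point counts}

The letter $P$ denotes a prime, that is, a monic irreducible polynomial in
$\FF_q[x]$, and $|P|=q^{\deg P}$. Implied constants are absolute. If
$\pi_q(n)$ is the number of primes of degree $n$, then $n\pi_q(n)$ counts
the elements of $\FF_{q^n}$ of degree $n$ over $\FF_q$, so
\begin{equation}\label{PNT}
q^n-2q^{n/2}\le n\pi_q(n)\le q^n .
\end{equation}

Let $Q\ne1$ be monic and square-free of even degree. Since \eqref{zeta}
has real coefficients, the multiset of angles of $Q$ is invariant under
$\theta\mapsto-\theta$, and the power sums
$$p_n=\sum_j e(n\theta_j)$$
are real. Let $\chi_n$ be the quadratic character of $\FF_{q^n}$, with
$\chi_n(0)=0$. Over $\FF_{q^n}$ the curve has $1+\chi_n(Q(\alpha))$ points
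above each $\alpha\in\FF_{q^n}$, and two points at infinity. By
\eqref{zeta} the total is $q^n+1-q^{n/2}p_n$. Hence
\begin{equation}\label{explicit}
-q^{n/2}p_n=1+\sum_{\alpha\in\FF_{q^n}}\chi_n(Q(\alpha)),\qquad n\ge1 .
\end{equation}
By convention, $Q=1$ has no angles and all its $p_n$ are zero.

\section{Averaging over all monic polynomials}

\subsection{Removing the square-free condition}
Let $\M_d$ be the set of all monic polynomials of degree $d$. Write $\E_d$
for the average over $\M_d$ and $\ave{\,\cdot\,}$ for the average over
$\Hgev$. A monic $F$ factors uniquely as $F=A^2F^\flat$, with $A$ monic
and $F^\flat$ monic and square-free.

\begin{lem}\label{lem:transfer}
For any function $\phi$ on monic square-free polynomials of even degree,
$$\ave{\phi}=\frac q{q-1}\,\E_{2g+2}\,\phi(F^\flat)
-\frac1{q-1}\,\E_{2g}\,\phi(F^\flat).$$
\end{lem}

\begin{proof}
There are $q^k$ choices of $A$ of degree $k$, so for even $d$,
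$$q^d\,\E_d\,\phi(F^\flat)
=\sum_{0\le k\le d/2}q^k\sum_{Q\in\mathcal H_{d-2k,q}}\phi(Q).$$
Subtracting $q$ times the case $d=2g$ from the case $d=2g+2$ leaves only
$\sum_{Q\in\Hgev}\phi(Q)$ on the right. The choice $\phi=1$ gives
$\#\Hgev=q^{2g+2}-q^{2g+1}$, and we divide by this number.
\end{proof}

From now on $d$ is even and $F$ is uniformly distributed in $\M_d$. We
write $\E=\E_d$ and $\|Y\|=(\E Y^2)^{1/2}$. The angles $\theta_j$ and the
sums $p_n$ are always those of $F^\flat$. There are at most $d$ angles.

\subsection{Independence}
Let $\xi_P=\left(\frac FP\right)\in\{0,\pm1\}$ be the quadratic residue
symbol. Let $\xi_P^*$ be independent random variables, equal to $0$ with
probability $|P|^{-1}$ and to each of $\pm1$ with probability
$\frac12(1-|P|^{-1})$.

\begin{lem}\label{lem:indep}
For distinct primes $P_1,\dots,P_r$ with $\sum\deg P_i\le d$, the vectors
$(\xi_{P_i})$ and $(\xi^*_{P_i})$ have the same distribution.
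\end{lem}

\begin{proof}
By division with remainder, $F$ is uniformly distributed modulo
$P_1\cdots P_r$. By the Chinese remainder theorem, its residues modulo the
$P_i$ are uniform and independent.
\end{proof}

Set
$$X_n=nq^{-n/2}\sum_{\deg P=n}\xi_P .$$
For distinct $m,n\le d/2$, Lemma~\ref{lem:indep} and \eqref{PNT} give
\begin{equation}\label{orth}
\E X_n=0,\qquad \E X_mX_n=0,\qquad
\E X_n^2=n\bigl(1+O(q^{-n/2})\bigr).
\end{equation}

\begin{lem}\label{lem:trace}
Let $\epsilon_n=1$ for even $n$ and $\epsilon_n=0$ for odd $n$. For
$1\le n\le d/4$,
$$-p_n=X_n+\epsilon_n+R_n,\qquad\text{where }\ \|R_n\|\ll q^{-n/6}.$$
\end{lem}

\begin{proof}
For $\alpha\in\FF_{q^n}$, put $v(\alpha)=\xi_P$ if $\alpha$ is a root of a
prime $P$ of degree $n$, put $v(\alpha)=1$ if $n$ is even and
$\alpha\in\FF_{q^{n/2}}$, and put $v(\alpha)=0$ otherwise. Then
$\sum_\alpha v(\alpha)=q^{n/2}(X_n+\epsilon_n)$. If $\alpha$ has degree
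$n$ or $n/2$ and $F(\alpha)\ne0$, then
$$\chi_n(F^\flat(\alpha))=\chi_n(F(\alpha))=v(\alpha),$$
in the second case because all elements of $\FF_{q^{n/2}}$ are squares in
$\FF_{q^n}$. The elements of other degrees have degree at most $n/3$, and
there are at most $2q^{n/3}$ of them. So when $F^\flat\neq1$, formula
\eqref{explicit} gives
$$|R_n|\ll q^{-n/6}+nq^{-n/2}(\omega_n+\omega_{n/2}),$$
where $\omega_k$ is the number of primes of degree $k$ dividing $F$ (zero
if $k\notin\Z$). For integers $1\le k\le n$, Lemma~\ref{lem:indep} gives
$$\E\omega_k^2\le\pi_q(k)q^{-k}+\pi_q(k)^2q^{-2k}\le2 ,$$
so these $F$ contribute $O(q^{-n/6})$ to $\|R_n\|$.

The event $F^\flat=1$ has probability $q^{-d/2}\le q^{-2n}$. On it
$|R_n|=|X_n+\epsilon_n|\le2q^{n/2}$, so it contributes at most
$2q^{-n/2}$.
\end{proof}

\section{Two facts about Fourier series}

\begin{lem}\label{lem:ET}
Let $K\ge4$ be an integer and $L\ge0$. Let $f:\R\to\R$ have period $1$.
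Suppose that $f(\theta)+L\theta$ is nondecreasing and that
$\widehat f(n)=0$ for $|n|\le K$. Then $|f(\theta)|\le6L/K$ for all
$\theta$.
\end{lem}

\begin{proof}
By monotonicity and periodicity, $M=\sup|f|$ is finite. On
$[-\frac12,\frac12]$ the Fej\'er kernel
$$\Phi(t)=\sum_{|n|<K}\Bigl(1-\frac{|n|}K\Bigr)e(nt)
=\frac{\sin^2\pi Kt}{K\sin^2\pi t}$$
has integral $1$ and satisfies $0\le\Phi(t)\le1/(4Kt^2)$. With $h=2/K$,
its mass $\delta$ outside $[-h,h]$ is therefore at most $1/4$. For
$|t|\le h$ we have $f(\theta+h+t)\ge f(\theta)-2hL$, so
$$0=\int_{-1/2}^{1/2}f(\theta+h+t)\Phi(t)\,dt
\ge(1-\delta)\bigl(f(\theta)-2hL\bigr)-\delta M .$$
Thus $f(\theta)\le2hL+M/3$. The function $-f(-\theta)$ satisfies the same
hypotheses. Hence $M\le2hL+M/3$, that is, $M\le6L/K$.
\end{proof}

\begin{lem}\label{lem:trig}
If $0<\beta<1$ and $K\sin\pi\beta\ge1$, then
$$\sum_{1\le n\le K/2}\frac{\sin2\pi n\beta}n=O(1),\qquad
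\sum_{1\le n\le K}\frac{2\sin^2\pi n\beta}n=\log(K\sin\pi\beta)+O(1).$$
\end{lem}

\begin{proof}
A sum of $e(n\beta)$ over consecutive integers is at most
$1/\sin\pi\beta$ in modulus. Summing the tail by parts, we get for
$y\ge K/2$
$$\sum_{1\le n\le y}\frac{e(n\beta)}n
=-\log(1-e(\beta))+O\Bigl(\frac1{y\sin\pi\beta}\Bigr)
=-\log\sin\pi\beta+O(1).$$
For the first claim, take imaginary parts at $y=K/2$. For the second, take
real parts at $y=K$ and subtract from $\sum_{n\le K}1/n=\log K+O(1)$.
\end{proof}

\section{Counting functions}

Let $\psi(\theta)=\lfloor\theta\rfloor-\theta+\frac12$, and define
$$S(\theta)=\sum_j\psi(\theta-\theta_j).$$
The indicator function of $\I$ on $\R/\Z$, endpoints included, is
$$\lfloor\tfrac\beta2-\theta\rfloor+\lfloor\tfrac\beta2+\theta\rfloor+1
=\beta+\psi(\tfrac\beta2-\theta)+\psi(\tfrac\beta2+\theta).$$
Summing over the angles and using their symmetry, we obtain
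\begin{equation}\label{NS}
N_\I=2g\beta+2S(\beta/2)\qquad\text{on }\Hgev .
\end{equation}
Since $\widehat\psi(0)=0$ and $\widehat\psi(n)=1/(2\pi in)$ for $n\ne0$,
the $K$-th partial sum of the Fourier series of $S$ is
$$S_K(\theta)=\sum_{n=1}^Kp_n\frac{\sin2\pi n\theta}{\pi n}.$$

\begin{prop}\label{prop:trunc}
For every integer $4\le K\le d/4$ and every $\theta$,
$$\|S(\theta)-S_K(\theta)\|\ll d/K .$$
\end{prop}

\begin{proof}
We have $S_K'(\theta)=2\sum_{n\le K}p_n\cos2\pi n\theta$. By
Lemma~\ref{lem:trace} and \eqref{orth},
$$\|S_K'(\theta)\|\ll\Bigl(\sum_{n\le K}n\Bigr)^{1/2}+K
+\sum_{n\le K}q^{-n/6}\ll K .$$
Put $D=S-S_K$. Let $w\ge0$ be any function on $\M_d$, and consider
$$f(\theta)=\E\bigl(wD(\theta)\bigr).$$
Then $\widehat f(n)=0$ for $|n|\le K$. Since $\psi(\theta)+\theta$ is
nondecreasing and there are at most $d$ angles, we have
$S(b)-S(a)\ge-(b-a)d$ whenever $a\le b$. By Cauchy--Schwarz,
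$$f(b)-f(a)\ge-(b-a)d\,\E w-\int_a^b\|w\|\,\|S_K'(t)\|\,dt
\ge-L(b-a),$$
with $L\ll d\|w\|$. Lemma~\ref{lem:ET} now gives
$$\bigl|\E\bigl(wD(\theta)\bigr)\bigr|\ll\frac dK\,\|w\|
\qquad\text{for all $\theta$ and all $w\ge0$.}$$
Fix $\theta$ and take for $w$ the positive part of $D(\theta)$, and then
its negative part. In both cases the left side equals $\|w\|^2$. So both
parts have norm $O(d/K)$.
\end{proof}

\section{A sum over primes}

Replacing $p_n$ by $-X_n$ in $2S_K(\beta/2)$ gives
$$T_K=-\sum_{n=1}^K\frac{2\sin\pi n\beta}{\pi n}X_n
=\sum_{\deg P\le K}a_P\xi_P,\qquad
a_P=-\frac{2\sin(\pi\beta\deg P)}{\pi|P|^{1/2}} .$$

\begin{prop}\label{prop:T}
Let $K$ be an integer with $4\le K\le d/4$ and $K\sin\pi\beta\ge1$. Then:
\begin{enumerate}
\item[i)] $\|2S(\beta/2)-T_K\|\ll d/K$.
\item[ii)] $\E T_K=0$ and
$\|T_K\|^2=\frac2{\pi^2}\log(K\sin\pi\beta)+O(1)$.
\item[iii)] If $d/K\to\infty$ and $K\sin\pi\beta\to\infty$, then
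$T_K/\|T_K\|$ converges in distribution to a standard Gaussian.
\end{enumerate}
\end{prop}

\begin{proof}
i) By Lemma~\ref{lem:trace},
$$T_K-2S_K(\beta/2)=\sum_{m\le K/2}\frac{\sin2\pi m\beta}{\pi m}
+\sum_{n\le K}\frac{2\sin\pi n\beta}{\pi n}R_n .$$
The first sum is bounded by Lemma~\ref{lem:trig}, and the second has norm
$\ll\sum_n q^{-n/6}\ll1$. Now apply Proposition~\ref{prop:trunc}.

ii) By \eqref{orth}, $\E T_K=0$ and
$$\|T_K\|^2=\frac4{\pi^2}\sum_{n\le K}\frac{\sin^2\pi n\beta}n+O(1).$$
Lemma~\ref{lem:trig} evaluates the sum.

iii) Put $\tau=\|T_K\|$, which tends to infinity by ii), and let
$T^*=\sum_{\deg P\le K}a_P\xi_P^*$. Expanding the $r$-th powers and
applying Lemma~\ref{lem:indep} to each term shows that $T_K$ and $T^*$
have the same $r$-th moment whenever $r\le d/K$. In particular
$\tau^2=\sum(1-|P|^{-1})a_P^2$. Also $\sum a_P^4\le\sum_P|P|^{-2}\le1$.
By independence, uniformly for complex $|z|\le1$,
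\begin{align*}
\E e^{zT^*/\tau}
&=\prod_{\deg P\le K}\Bigl(1+(1-|P|^{-1})
\bigl(\cosh(za_P/\tau)-1\bigr)\Bigr)\\
&=\prod_{\deg P\le K}\exp\Bigl((1-|P|^{-1})\frac{z^2a_P^2}{2\tau^2}
+O\Bigl(\frac{a_P^4}{\tau^4}\Bigr)\Bigr)
=\exp\Bigl(\frac{z^2}2+O(\tau^{-4})\Bigr).
\end{align*}
By Cauchy's formula for the derivatives at $0$, each moment of $T^*/\tau$
tends to the corresponding standard Gaussian moment. Since
$d/K\to\infty$, so does each moment of $T_K/\tau$, and the claim follows.
\end{proof}

\section{Conclusion}

With the normalization of \cite{FR}, define $S_\I$ on $\Hgev$ by
$$N_\I=2g\beta+\gamma+S_\I,\qquad
\gamma=\frac2\pi\arg\Bigl(1-\frac{e^{i\pi\beta}}{\sqrt q}\Bigr).$$
All we need about $\gamma$ is that it does not depend on $Q$ and that
$|\gamma|\le1$.

\begin{thm}\label{main}
Let $g\to\infty$, and let $\beta\in(0,1)$ vary in any way for which
$g\sin\pi\beta\to\infty$. Put
$\sigma=\sqrt{\frac2{\pi^2}\log(g\sin\pi\beta)}$. Then
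$$\ave{S_\I}=O(1),\qquad\ave{S_\I^2}=\sigma^2+O(\sigma),$$
and the distribution of $S_\I/\sigma$ on $\Hgev$ converges to the standard
Gaussian.
\end{thm}

If $\beta$ is fixed, or if $\beta\to0$ with $g\beta\to\infty$, then
$(\sin\pi\beta)/\beta$ has a positive limit. The hypothesis therefore
holds, and $\sigma^2\sim\frac2{\pi^2}\log(g\beta)$. So Theorem~\ref{main}
contains \cite[Theorem 9.1]{FR}, and with it \eqref{CLT}.

\begin{proof}
By \eqref{NS} we have $S_\I=2S(\beta/2)-\gamma$. This formula extends
$S_\I$ to all monic $F$ of even degree, as a function of $F^\flat$ alone.
Apply Lemma~\ref{lem:transfer} to $S_\I$, to $S_\I^2$, and to the
indicator of $a<S_\I/\sigma<b$. The two coefficients in that lemma are
bounded and add up to $1$. Hence it is enough to prove the three
assertions on $\M_d$, for $d=2g$ and for $d=2g+2$. We do so with two
choices of $K$, both admissible in Proposition~\ref{prop:T} once $\sigma$
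is large.

First take $K=\lfloor g/2\rfloor$. By parts i) and ii),
$$\|S_\I-T_K\|\ll1,\qquad \E T_K=0,\qquad \|T_K\|^2=\sigma^2+O(1).$$
Therefore $\E S_\I=O(1)$ and $\E S_\I^2=\sigma^2+O(\sigma)$.

Next take $K=\lfloor g/\sqrt\sigma\rfloor$. Then $d/K\to\infty$ and
$\frac2{\pi^2}\log(K\sin\pi\beta)=\sigma^2+O(\log\sigma)$. By parts ii)
and iii), $\|T_K\|\sim\sigma$ and $T_K/\sigma$ converges in distribution
to a standard Gaussian. By part i),
$$\|S_\I/\sigma-T_K/\sigma\|\ll\sigma^{-1/2}\to0,$$
so $S_\I/\sigma$ has the same limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Billingsley} P. Billingsley, \emph{On the central limit theorem
for the prime divisor function}, Amer. Math. Monthly \textbf{76} (1969),
132--139.

\bibitem{BDFLS} A. Bucur, C. David, B. Feigon, M. Lal\'{\i}n and K. Sinha,
\emph{Distribution of zeta zeroes of Artin--Schreier covers},
arXiv:1111.4701.

\bibitem{CDL} F. \c{C}i\c{c}ek, P. Darbar and A. Lumley, \emph{Linear
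combinations of logarithms of $L$-functions over function fields at
microscopic shifts and beyond}, arXiv:2511.14563.

\bibitem{Entin} A. Entin, \emph{On the distribution of zeroes of
Artin--Schreier $L$-functions}, arXiv:1105.5517.

\bibitem{ET} P. Erd\H os and P. Tur\'an, \emph{On a problem in the theory
of uniform distribution I, II}, Indag. Math. \textbf{10} (1948).

\bibitem{Esseen} C.-G. Esseen, \emph{Fourier analysis of distribution
functions}, Acta Math. \textbf{77} (1945), 1--125.

\bibitem{Faifman} D. Faifman, M.Sc. thesis, Tel Aviv University.

\bibitem{FR} D. Faifman and Z. Rudnick, \emph{Statistics of the zeros of
zeta functions in families of hyperelliptic curves over a finite field},
Compos. Math. \textbf{146} (2010), 81--101; arXiv:0803.3534.

\bibitem{Florea} A. Florea, \emph{Improving the error term in the mean
value of $L(\frac12,\chi)$ in the hyperelliptic ensemble},
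arXiv:1505.03094.

\bibitem{Ganelius} T. Ganelius, \emph{Some applications of a lemma on
Fourier series}, Acad. Serbe Sci. Publ. Inst. Math. \textbf{11} (1957),
9--18.

\bibitem{KS} N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius
eigenvalues, and monodromy}, AMS Colloquium Publications 45, 1999.

\bibitem{KR} P. Kurlberg and Z. Rudnick, \emph{The fluctuations in the
number of points on a hyperelliptic curve over a finite field}, J. Number
Theory \textbf{129} (2009), 580--587.

\bibitem{Selberg} A. Selberg, \emph{Contributions to the theory of the
Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

\bibitem{Soshnikov} A. Soshnikov, \emph{Gaussian fluctuation for the number
of particles in Airy, Bessel, sine, and other determinantal random point
fields}, J. Statist. Phys. \textbf{100} (2000), 491--522.

\bibitem{Weil} A. Weil, \emph{Sur les courbes alg\'ebriques et les
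vari\'et\'es qui s'en d\'eduisent}, Hermann, Paris, 1948.

\bibitem{Xiong1} M. Xiong, \emph{Statistics of the zeros of zeta functions
in a family of curves over a finite field}, Int. Math. Res. Not. (2010).

\bibitem{Xiong2} M. Xiong, \emph{Distribution of zeta zeroes for abelian
covers of algebraic curves over a finite field}, arXiv:1301.7124.

\end{thebibliography}

\end{document}
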